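\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\ee{\epsilon}
\def\om{\omega}
\def\la{\lambda}
\def\pp{\partial}
\def\Gg{\Gamma}

\begin{document}

\title[Determining directions for the pressure]
{Determining directions for the pressure and regularity of the three dimensional Navier--Stokes equations in a channel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three--dimensional Navier--Stokes equations in an infinite channel. We show that a strong solution can break down only if the averages of the pressure over parallel planes become unbounded from below for every rational normal direction, apart from one great circle and finitely many further directions. Thus a scaling invariant bound, of any size, on countably many rays of Fourier modes of $\pp_z p$ implies regularity. We also prove criteria in the whole subcritical range that involve only a thin wedge of modes, or only vertical derivatives, of the pressure.
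\end{abstract}

\maketitle

\section{Introduction}

Strong solutions of the $3D$ Navier--Stokes equations exist for a short time, and a central problem is to find out which quantities govern their continuation. With a smooth force they can blow up. This was announced by OpenAI in 2026; see Lei and Ren \cite{LR} for a proof, and for the announcement by Alp\"oge and Buckmaster of an unforced example. The classical sufficient condition for regularity, due to Prodi, Serrin and Ladyzhenskaya, is $u\in L^\alpha_tL^\beta_x$ with $2/\alpha+3/\beta=1$, $\beta>3$. The endpoint $\beta=3$ was settled in \cite{ESS}. For conditions on one velocity component see, e.g., \cite{CT08}, \cite{CW}, \cite{WWZ}.

We write $x=(x_h,z)$ and $u=(v,w)$, and consider in the channel $\R^2\times(0,1)$ the system
\begin{align}
&\pp_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0, \label{NS}\\
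&v_z=0,\quad w=0\qquad\text{on } z=0 \text{ and } z=1, \label{BC}
\end{align}
with period $1$ in both horizontal directions. Let $\Omega=(0,1)^3$, and let $V$ be the space of horizontally periodic, divergence free $H^1$ fields with $w=0$ on the walls. A solution is strong on $[0,T]$ if $u\in C([0,T],V)\cap L^2(0,T;H^2)$. It is strong on $[0,T)$ if it is strong on every $[0,T']$, $T'<T$.

\begin{remark}
Reflecting $v,p$ evenly and $w$ oddly in $z$, and $f$ like $u$, we obtain a solution on the torus $\T=\R^3/(\mathbb Z^2\times2\mathbb Z)$. We work on $\T$, where $p$ is given mean zero. The symmetry is never used, so the results hold for all periodic solutions.
\end{remark}

We next recall the criteria that involve the pressure. Regularity holds if $p\in L^\alpha_tL^\beta_x$, where
\begin{equation}
\frac2\alpha+\frac3\beta<2 \label{SUB}
\end{equation}
\cite{CL}, and also in the case of equality when $\beta>3/2$ \cite{BG}. See \cite{Zh} for $\nabla p$ and \cite{Co} for further conditions. Seregin and \v Sver\'ak \cite{SS} showed that a lower bound on $p$ is enough. These results use the whole pressure. Cao and Titi \cite{CT07} found that one derivative suffices for (\ref{NS})--(\ref{BC}), namely $p_z\in L^\alpha_tL^\beta_x$ with $\alpha>3$, $\beta>2$. For certain $\beta$, the condition on $p_z$ was relaxed to $2/\alpha+3/\beta<20/7$ in \cite{CT08} and to $29/10$ in \cite{ZP}, the scaling invariant value being $3$. A bound on $p_z$ still constrains every Fourier mode of $p$ outside one plane. We ask how much of the pressure is really needed.

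Let $k\in2\pi\mathbb Z^2\times\pi\mathbb Z$ be a primitive wave vector. The average of $p$ over the closed flat surface $\{k\cdot x\equiv s \bmod 2\pi\}\subset\T$ is
\[
\langle p\rangle_k(s,t)=\sum_{l\in\mathbb Z}\widehat p(lk,t)\,e^{ils}.
\]
Call a set of nonzero vectors \emph{thin} if all but finitely many of its directions lie on one great circle of $S^2$. Our main condition is that, for some sequence $k_1,k_2,\dots$ of primitive vectors which is not thin,
\begin{equation}
\inf_{s,\;t<T}\ \langle p\rangle_{k_j}(s,t)>-\infty\qquad\text{for each } j. \tag{A}
\end{equation}
No smallness and no uniformity in $j$ are required. For example, let $k_j=\pi(2,2j,j^2)$, for $j$ as large as we please. Then (A) holds if the average of $p_z$ over each of these families of almost horizontal planes, a function of one space variable, belongs to $L^\infty_tL^1_s$.

There is a version for open cones. Throughout, $a\ge0$ is a smooth even function on $S^2$, $a\not\equiv0$, and $a(D)$ is the multiplier $a(k/|k|)$. The support of $a$ may be arbitrarily small in the condition
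\begin{equation}
\inf_{x,\;t<T}\ (-\Delta)^{-1}a(D)p>-\infty. \tag{B}
\end{equation}
The kernel of $(-\Delta)^{-1}a(D)$ is $O(|x|^{-1})$. So (B) holds whenever the Fourier coefficients of $p$ agree, in some open cone, with those of a function in $L^\infty_tL^{3/2,1}_x$. In this sense the pressure of a singular solution is singular in every direction of frequency space.

Integrability in time is allowed in the last two conditions, in which $\alpha,\beta$ are any exponents satisfying (\ref{SUB}):
\begin{align}
&\big(a(D)p\big)_-\in L^\alpha(0,T;L^\beta),\quad\text{where $a$ vanishes identically on no great circle}; \tag{C}\\
&\pp_z^m(-\Delta)^{-m/2}p\in L^\alpha(0,T;L^\beta)\quad\text{for some integer } m\ge1. \tag{D}
\end{align}
In (C) one may use only the modes with $|k\cdot e_3|\le\ee|k|$. By Sobolev embedding, (D) holds if $\pp_z^mp\in L^\alpha_tL^\beta_x(\T)$ with $2/\alpha+3/\beta<2+m$, $\alpha>1$, $\beta\geq1$. The case $m=1$ contains the theorem of \cite{CT07}.

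We prove that each of (A)--(D) implies regularity. Integrals of $p$ over planes, and values of $(-\Delta)^{-1}a(D)p$, are unchanged by the scaling $p_\la=\la^2p(\la x,\la^2t)$. Thus (A) and (B) are critical endpoint conditions. We do not reach equality in (\ref{SUB}) for (C) and (D), and we do not know whether one finite set of directions works in (A) for all data.

The relation between plane integrals of the pressure and of the squared normal velocity is known (cf.\ \cite{Ch}, \cite{NV}). The idea of turning a one--sided pressure bound into a Morrey bound comes from \cite{SS}, and that of combining a blow--up limit with backward uniqueness comes from \cite{ESS}. Two difficulties arise here. The final value of our limit is only known to be tangent to some planes. Also, the limit has no decay at infinity and may be singular in every half--space, so the uniqueness theorem of \cite{ESS} does not apply. They are resolved in Lemmas \ref{L-GEO} and \ref{L-BU}.

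Section \ref{S-2} contains the pressure identities and the local theory that we need. In section \ref{S-3} we state and prove the theorem.

\section{Preliminaries and Functional Setting} \label{S-2}

We assume $f\in L^\infty(0,T;L^6)$, and rescale so that $\nu=1$. Subtracting $\Delta^{-1}\nabla\cdot f\in L^\infty_tW^{1,6}_x$ from $p$ affects none of (A)--(D), so we take $\nabla\cdot f=0$. Then
\begin{equation}
\widehat p(k)=-|k|^{-2}\,(k\otimes k):\widehat{u\otimes u}(k),\qquad k\neq0. \label{PF}
\end{equation}
Summing over the multiples of a primitive $k$, with $n=k/|k|$, gives
\begin{equation}
\langle(u\cdot n)^2\rangle_k+\langle p\rangle_k=\frac1{|\T|}\int_\T(u\cdot n)^2\,dx. \label{PLANE}
\end{equation}
For an averaged form of (\ref{PLANE}) we introduce the nonnegative matrix kernel
\[
\Gg(y)=\int_{S^2}a(n)\,n\otimes n\;\delta(n\cdot y)\,dn=\frac1{|y|}\int_{S^2\cap y^\perp}a(n)\,n\otimes n\;dl .
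\]
It is smooth for $y\ne0$, and $\Gg(y)y=0$. The Fourier transform of $\delta(n\cdot y)$ is $4\pi^2$ times length measure on $\R n$, so $\widehat\Gg(\xi)=8\pi^2a(\xi/|\xi|)\,|\xi|^{-4}\xi\otimes\xi$. Fix a radial $\vartheta\in C_c^\infty(B_{1/2})$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $B_{1/4}$, and put
\[
\Pi_0(x,t)=\int\vartheta(y)\Gg(y):(u\otimes u)(x+y,t)\,dy
=\int_{S^2}a(n)\int_{n^\perp}\vartheta(y)\,(u(x+y,t)\cdot n)^2\,dy\,dn .
\]
Since $\nabla^4((1-\vartheta)\Gg)\in L^1$, the transform of $(1-\vartheta)\Gg$ is $O(|k|^{-4})$, which is summable over the nonzero wave vectors. Hence (\ref{PF}) gives
\begin{equation}
\|\Pi_0+8\pi^2(-\Delta)^{-1}a(D)p\|_\infty\le C\|u\|_2^2. \label{CONE}
\end{equation}

We now recall the theory of suitable weak solutions, that is, weak solutions of locally finite energy, with $p\in L^{3/2}$, which satisfy the local energy inequality (see \cite{CKN}, \cite{Lin}, \cite{LS}, \cite{ESS}, \cite{Se}). They are taken weakly continuous in time, up to the final time. For a cylinder $Q_r=Q_r(x,t)=B_r(x)\times(t-r^2,t)$ set
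\begin{gather*}
A_r=\sup_{t-r^2<s\le t}\frac1r\int_{B_r}|u(s)|^2,\qquad E_r=\frac1r\iint_{Q_r}|\nabla u|^2,\qquad G_r=\frac1{r^2}\iint_{Q_r}|u|^3,\\
D_r=\frac1{r^2}\iint_{Q_r}|p|^{3/2},\qquad \Phi_r=r^{13}\iint_{Q_r}|f|^6 .
\end{gather*}
A point $(x,t)$ is regular if $u$ is bounded in some $Q_r(x,t)$. Let $S_t$ be the set of $x$ for which $(x,t)$ is singular, i.e., not regular. We use the following facts.
\begin{itemize}
\item[(1)] If $G_1+D_1+\Phi_1\le\ee_0$, an absolute constant, then $u$ has a universally bounded H\"older norm on $\overline Q_{1/2}$. If $f=0$, so has each spatial derivative of $u$.
\item[(2)] The regular points form a relatively open set, and $\mathcal H^1(S_t)=0$ for all $t$, including the final time.
\item[(3)] For $0<\theta<1$ and $\Phi_r\le1$,
\[
G_r\le c\,(A_r^{3/4}E_r^{3/4}+A_r^{3/2}),\quad E_{r/2}\le c\,(1+G_r+D_r),\quad D_{\theta r}\le c\,\theta D_r+c\,\theta^{-2}G_r .
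\]
\item[(4)] A sequence with bounded $A_R,E_R,D_R$ and with $\Phi_R\to0$ has a subsequence converging to an unforced suitable weak solution, strongly in $L^3(Q_R)$ for $u$ and weakly in $L^{3/2}(Q_R)$ for $p$.
\end{itemize}
Removing a closed $\mathcal H^1$--null set does not disconnect $\R^3$, nor any plane.

Let $\mathcal A_K$ be the class of unforced suitable weak solutions on $\R^3\times(-\infty,0)$ with $A_r+E_r+G_r+D_r\le K$ for all cylinders (cf.\ \cite{AB}). It is invariant under scaling and under moving the origin to any $(x,t)$ with $t\le0$, and it is compact by (4). By (1) and (3) there is $\delta(K)>0$ such that $D_r\le K$ and $G_r+\Phi_r\le\delta(K)$ imply the rescaled hypothesis of (1) at a radius $\theta(K)r$. Consequently, for a convergent sequence in (4) that obeys the bound $K$:
\begin{itemize}
\item[(5)] on a small closed cylinder $\overline Q_r(x,t)$ at any regular point of the limit, the velocities are eventually bounded and converge uniformly. If the forces vanish, so do their spatial derivatives converge uniformly. In particular, a point that is singular for all terms is singular for the limit.
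\end{itemize}

Write $\om=\nabla\times u$. The next lemma is essentially due to Kahane \cite{Ka}. We include a proof because it is needed at the final time.

\begin{lemma} \label{L-AN}
If $u\in\mathcal A_K$ and $t\le0$, then $u(\cdot,t)$ is real analytic in $\R^3\setminus S_t$.
\end{lemma}

\begin{proof}
After rescaling, all spatial derivatives of $W=(u,\om)$ are bounded and continuous on $\overline Q_1$. We have $-\Delta u=\nabla\times\om$ and $(\pp_t-\Delta)\om=\om\cdot\nabla u-u\cdot\nabla\om$. Put
\[
b_l=\frac1{l!}\sup_{0<\delta<1}\ \delta^l\max_{|\gamma|=l}\ \sup_{Q_{1-\delta}}|\pp^\gamma W| .
\]
For $L=\Delta$ and $L=\pp_t-\Delta$ one has $\sup_{Q_{\rho-h}}|\nabla g|\le c\sup_{Q_\rho}(h^{-1}|g|+h|Lg|)$. Apply this to $g=\pp^\gamma W$ with $h=\delta/(l+2)$ and $\rho=1-\delta+h$. Since $(\delta/(\delta-h))^{l+1}\le e$, the Leibniz rule gives
\[
b_{l+1}\le c\,b_l+\frac c{l+2}\Big(b_{l+1}+\sum_{j=0}^lb_jb_{l+1-j}\Big).
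\]
Thus $b_{l+1}\le Cb_l+C\sum_{j=1}^lb_jb_{l+1-j}$ for $l\ge l_0$. So the $b_l$, $l\geq 1$, are bounded by the Taylor coefficients of the analytic solution $Y(s)$, $Y(0)=0$, of $Y=\sum_{l=1}^{l_0}b_ls^l+CsY+CY^2$. They therefore grow at most geometrically.
\end{proof}

\begin{lemma} \label{L-UC}
For all $K,R$ there is $\ee(K,R)\in(0,1)$ with the following property. If $u\in\mathcal A_K$ and $|\om|\le\ee$ in $Q_1(x_1,0)$ for some $|x_1|\le R$, then $(0,0)$ is regular and $|\om|+|\nabla\om|\le10^{-7}$ there.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\ee\to0$. A subsequence converges to an element of $\mathcal A_K$ whose vorticity vanishes in some $Q_1(x_1,0)$. By Lemma \ref{L-AN}, the limit is curl free, hence harmonic, in $\R^3$ for a.e.\ $t\in(-1,0)$. It is then zero, because $A_r\le K$ for all $r$. Now (5) gives a contradiction.
\end{proof}

Finally, we recall the Meyers--Ziemer inequality \cite{MZ} for a positive measure $\mu$ on $\R^3$ and compactly supported $g\in W^{1,1}$:
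\begin{equation}
\int|g|\,d\mu\le c\,\sup_{x,r}\frac{\mu(B_r(x))}{r^2}\int|\nabla g|\,dx. \label{MZ}
\end{equation}

\section{Existence of the Strong Solution} \label{S-3}

\begin{theorem} \label{T-MAIN}
Let $u_0\in V$ and $f\in L^\infty(0,T;L^6(\Omega))$, and let $(u,p)$ be a strong solution of {\em(\ref{NS})--(\ref{BC})} on $[0,T)$, $T<\infty$. If one of {\em (A), (B), (C), (D)} holds, then $(u,p)$ extends to a strong solution on $[0,T]$.

Moreover, number the sequence in {\em (A)} so that $k_1,k_2,k_3$ are linearly independent. Then {\em (A)} is needed only for $j\le J$, where $J<\infty$ depends only on the sequence, on $\nu$, $T$, $\|u_0\|_2$, the norm of $f$, and the three lower bounds for $j=1,2,3$.
\end{theorem}

The rest of the section is the proof. By the energy inequality, $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{5/3}$ on $\T\times(0,T)$, and the solution is suitable there. If $S_T$ is empty, then $u$ is bounded near $t=T$ and the conclusion is classical. So we suppose that $x_*\in S_T$ and seek a contradiction.

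\subsection{Morrey estimates under (A) and (B)}

Our first aim is the bound
\begin{equation}
\frac1r\int_{B_r(x)}|u(t)|^2\le M\qquad\text{for all } x,\quad 0<r\le\tfrac12,\quad t<T. \label{MOR}
\end{equation}
Only small $r$ is at issue. Assume (A), and let $n_j=k_j/|k_j|$. By (\ref{PLANE}), the integral of $(u\cdot n_j)^2$ over any disc of radius $1/4$ normal to $n_j$ is at most a constant $M_j$. Hence $\int_{B_r}(u\cdot n_j)^2\le2rM_j$, and the cases $j=1,2,3$ give (\ref{MOR}). Off $S_T$ we have $u(t)\to u(T)$ pointwise, so Fatou's lemma also gives
\begin{equation}
\int_{n^\perp\cap B_{1/4}}\big(u(x_*+y,T)\cdot n\big)^2\,dy<\infty \label{TRACE}
\end{equation}
for every $n=n_j$.

Assume (B). Then $\Pi_0$ is bounded, by (\ref{CONE}). For $r\le1/4$,
\[
\int_{B_{2r}(x)}\Pi_0\ge\pi r^2\int_{B_r(x)}\int_{S^2}a(n)(u\cdot n)^2\,dn\ge c\,r^2\int_{B_r(x)}|u|^2,
\]
which gives (\ref{MOR}). Fatou's lemma applied to $\Pi_0(x_*,t)$ gives (\ref{TRACE}) for a.e.\ $n$ with $a(n)>0$. In both cases, (\ref{TRACE}) holds for a set of directions that is not thin.

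\subsection{Morrey estimates under (C) and (D)} \label{S-CD}

Here the pressure is controlled only at most times. We use it to pass to smaller scales, and we use the energy equality to pass to later times. We may assume $\alpha,\beta<\infty$. Fix $T_1<T$, and let $M\ge1$ be the least constant for which (\ref{MOR}) holds on $[0,T_1]$. It is finite. The constants $C$ below do not depend on $M$ or $T_1$.

\begin{lemma} \label{L-FR}
Let $0<\ell\le\rho\le1/2$, and let $t'<t''\le T_1$ with $t''-t'\le\ell^2/M$. If $\chi\ge0$ is supported in a ball $B_\rho$ and $|\nabla^i\chi|\le\rho^{-i}$ for $i\le2$, then
\[
\int\chi|u(t'')|^2\le\int\chi|u(t')|^2+CM\ell .
\]
\end{lemma}

\begin{proof}
Apply (\ref{MZ}) to $d\mu=|u|1_{B_{2\rho}}dx$ and a cut--off of $|u|^2$. This gives
\[
\int_{B_{2\rho}}|u|^3\le C\big(M\rho^{1/2}\|\nabla u\|_{L^2(B_{4\rho})}+M^{3/2}\big).
\]
The same bound holds for $\int_{B_\rho}|p-c(t)||u|$ with a suitable $c(t)$. Indeed, the pressure generated by $u\otimes u\,1_{B_{2\rho}}$ obeys the Calder\'on--Zygmund estimate, and the gradient of the remainder is at most $C\int_{|y|>2\rho}|u|^2|y|^{-4}\le CM\rho^{-3}$ in $B_\rho$. Let $\mathcal D=\sup_x\int_{t'}^{t''}\!\int_{B_\rho(x)}|\nabla u|^2$. The local energy equality, in which the terms with $\Delta\chi$ and $f$ are $O(\ell)$, yields
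\[
\int\chi|u|^2\Big|_{t'}^{t''}+2\iint\chi|\nabla u|^2\le C\ell\big(\sqrt{M\mathcal D/\rho}+M\big).
\]
Taking for $\chi$ all translates of a standard cut--off, we find $\mathcal D\le CM\rho$. The lemma follows.
\end{proof}

\emph{The kernels.} We define smoothings $\Gg_R(y)=R^{-1}\Gg_1(y/R)$ of $\Gg$.

In case (C), let $\Gg_R=e^{R^2\Delta}\Gg$, and put $m=1$, $\sigma\equiv1$.

In case (D), the Riesz transforms allow us to assume that $m$ is even and $m\ge6$. Put $\sigma(y)=|y_h|/|y|$ and $a=n_z^{2m}b(n_z^2)$, where $b>0$ is smooth and chosen so that $\int_{S^2} a\,(3n_z^2-1)|n_z|^{-1}dn=0$. With $g$ the one--dimensional heat kernel at time $1$, let
\begin{equation}
\Gg_1=e^{\pp_z^2}\Gg=\int_{S^2}a(n)\,n\otimes n\;|n_z|^{-1}g(n\cdot y/n_z)\,dn. \label{GZ}
\end{equation}
On the $z$--axis, $\Gg=0$ away from the origin, and $\Gg_1$ is a multiple of the identity by the choice of $b$.

In both cases $\Gg_1$ is positive definite and of class $C^4$, and
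\begin{equation}
|\nabla^i(\Gg_1-\Gg)(y)|\le C|y|^{-3-i}\qquad(|y|\ge1,\ i\le4). \label{TAIL}
\end{equation}
To see (\ref{TAIL}), split the Gaussian smoothly at distance about $|y|/2$. For the inner part use Taylor's formula and evenness. The outer part contributes an exponentially small term; in case (D) this follows from (\ref{GZ}) with $g$ replaced by that part. Let $u_\perp$ be the component of $u$ orthogonal to $y$. The formula for $\Gg$ as an integral over a great circle shows that
\begin{equation}
|y|\,\Gg(y):u\otimes u\ge c\,\sigma^{2m}|u_\perp|^2. \label{COER}
\end{equation}

\emph{Passing to smaller scales.} Fix a center $x$, and evaluate $u$ at $x+y$. For $R\le1/8$ let
\[
\mu_R=R^2(R+|y|)^{-3}1_{B_{1/2}},\qquad \gamma_R=\vartheta\,|y|^{-2}\,\Gg_R:y\otimes y\ge0,
\]
and define the functions of time
\begin{gather*}
\Pi_R=\int\vartheta\,\Gg_R:u\otimes u,\qquad N_R=\int_{|y|>R}\vartheta\,\Gg:u\otimes u,\\
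e_R=\int\gamma_R|u|^2,\qquad X_R=\int\mu_R|y|\,\Gg:u\otimes u .
\end{gather*}
Note that $X_R\le C\int\mu_R|u|^2\le CM$. The matrix $L=\vartheta(\Gg_R-1_{|y|>R}\Gg)-\gamma_RI$ satisfies $L:y\otimes y=0$ and $|L|\le C\sigma\mu_R$. In case (D) the factor $\sigma$ appears because $L$ vanishes on the $z$--axis and has Lipschitz constant $C\mu_R/|y|$ on each sphere about the origin. Thus $|L:u\otimes u|\le C\sigma\mu_R|u||u_\perp|$. By (\ref{COER}) and H\"older's inequality, with $\theta=1/(2m)$,
\begin{equation}
|\Pi_R-N_R-e_R|\le CM^{1-\theta}X_R^\theta. \label{K2}
\end{equation}
Next, there is $P\in L^\alpha(0,T)$ such that
\begin{equation}
\Pi_r-\Pi_R\le C\big(R+R^{2-3/\beta}P(t)\big)\qquad(0<r<R). \label{K3}
\end{equation}
Indeed, by (\ref{TAIL}) and the argument for (\ref{CONE}), the left side equals, up to $O(R)$,
\[
-8\pi^2\int_{r^2}^{R^2}e^{s\Delta}a(D)p\,ds\qquad\text{or}\qquad-8\pi^2\big(e^{r^2\pp_z^2}-e^{R^2\pp_z^2}\big)(-\Delta)^{-1}a(D)p
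\]
in case (C) or (D), respectively. In the first case (\ref{K3}) follows from the positivity of the heat kernel and its $L^\beta$--$L^\infty$ bound. In the second, move a factor $n_z^m$ from $a$ onto $p$. The remaining symbol $n_z^mb(n_z^2)$ gives kernels that still satisfy (\ref{TAIL}). We are left, up to $O(R)$, with the convolution of the function in (D) against a kernel bounded by $C\vartheta\min(|y|^{-1},R^2|y|^{-3})$, whose $L^{\beta'}$ norm is $O(R^{2-3/\beta})$.

At a time when the right side of (\ref{K3}) is at most $CM$, (\ref{K2}) and (\ref{K3}) give $N_r-N_R\le CM$ for all $r<R$. Since $\int_0^R\mu_\rho\,d\rho/\rho\le C\min(|y|^{-1},R^2|y|^{-3})$, at such a time
\begin{equation}
\int_0^RX_\rho\,\frac{d\rho}\rho\le CM. \label{SUMX}
\end{equation}

\emph{Passing to later times.} We have $|\nabla^i\gamma_R|\le C|y|^{-i}\mu_R$ for $i\le2$. Let $\ell\le R$. Apply Lemma \ref{L-FR} to the dyadic pieces of $\gamma_R$ in $|y|\gtrsim\ell$, and (\ref{MOR}) to the remaining piece. The total error is $CM(\ell/R)\log(2R/\ell)$, so
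\begin{equation}
e_R(t'')\le e_R(t')+CM\sqrt{\ell/R}\qquad\text{if } 0\le t''-t'\le\ell^2/M. \label{FR}
\end{equation}

\emph{Iteration.} By (\ref{SUB}) there is $q>1$ with $2q^4/\alpha+3/\beta<2$. For a small $\rho_0$, on which $C$ will not depend, put
\[
\rho_j=\rho_0^{\,q^j},\qquad\delta_j=|\log\rho_j|^{-\theta}.
\]
Then $\sum_j\delta_j\le C\delta_0$, and any fixed positive power of $\rho_j$ is $O(\delta_j)$. Given $t\in[T/2,T_1]$, choose $t_j$ with
\[
\frac{\rho_{j+4}^2}{2M}<t-t_j<\frac{\rho_{j+4}^2}M,\qquad P(t_j)\le C\big(M/\rho_{j+4}^2\big)^{1/\alpha}.
\]
These times are positive and increasing. At time $t_j$, the right side of (\ref{K3}) is at most $CM\delta_j$ for $R\le\rho_j$. By (\ref{SUMX}), for $j\ge1$ there is $R_j\in[\rho_{j+1},\rho_j]$ with
\begin{equation}
X_{R_j}(t_{j-1})+X_{R_j}(t_j)\le CM/|\log\rho_j|. \label{GOOD}
\end{equation}
We use (\ref{FR}), and then (\ref{K2}), (\ref{K3}), (\ref{GOOD}) and $N_{R_{j+1}}\ge N_{R_j}$, to get
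\[
e_{R_{j+1}}(t_{j+1})\le e_{R_{j+1}}(t_j)+CM\delta_j\le e_{R_j}(t_j)+CM\delta_j .
\]
Hence $e_{R_j}(t_j)\le C/\rho_2+CM\delta_0$ for all $j\geq1$. If $\rho_{j+3}<r\le\rho_{j+2}$, then the positivity of $\Gg_r$ and (\ref{TAIL}) give, at time $t_j$,
\[
\frac cr\int_{B_{2r}(x)}|u|^2\le\Pi_r-N_{R_j}+CM(r/R_j)^2\le e_{R_j}+CM\delta_j .
\]
Lemma \ref{L-FR}, with $\ell=\rho_{j+4}$, carries this bound to $B_r(x)$ at time $t$. Radii $r>\rho_3$ are covered by the energy, and times $t\le T/2$ by the $H^1$ norm. Therefore $M\le C(\rho_0)+C\delta_0M$. Choosing $\rho_0$ small and letting $T_1\to T$, we obtain (\ref{MOR}).

With this $M$, we repeat the choice of $t_j$ and $R_j$ for $(x,t)=(x_*,T)$. We obtain
\begin{equation}
R_j\to0,\qquad (T-t_j)/R_j^2\to0,\qquad X_{R_j}(t_j)\to0. \label{SEQ}
\end{equation}

\subsection{The blow--up limit}

We argue as in \cite{Se}. Let $H_r=E_r+D_r$. By (\ref{MOR}), fact (3) and Young's inequality, for a small absolute constant $\theta_0$ and all small $r$,
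\[
H_{\theta_0r/2}\le c\,\theta_0D_r+c\,\theta_0^{-2}(1+G_r)\le\tfrac12H_r+C(M).
\]
Iterating, we find $K=K(M)$ such that $A_r+E_r+G_r+D_r\le K$ on all sufficiently small cylinders with top in $[T/2,T]$.

Let $R_j$ be given by (\ref{SEQ}) in cases (C), (D), and be any sequence tending to $0$ in cases (A), (B). A subsequence of
\[
u_j(y,s)=R_j\,u(x_*+R_jy,\,T+R_j^2s)
\]
converges to some $\bar u\in\mathcal A_K$, which by (5) is singular at $(0,0)$. Let $U=\bar u(\cdot,0)$, let $S_0$ be the singular set of $\bar u$ at time $0$, and define
\[
Z(\bar u)=\{n\in S^2:\ U\cdot n=0\ \text{ on } n^\perp\setminus S_0\}.
\]
If $n$ satisfies (\ref{TRACE}), then $n\in Z(\bar u)$. Indeed, for a small disc $\Sigma\subset n^\perp$ about a point outside $S_0$, (5) gives
\[
\int_\Sigma(U\cdot n)^2=\lim_j\int_{x_*+R_j\Sigma}(u(T)\cdot n)^2=0 .
\]
In cases (C) and (D), the quantity $X_R$ is scaling invariant, so (\ref{SEQ}), (\ref{COER}) and (5) give $U_\perp=0$, that is, $Z(\bar u)=S^2$. In all cases $Z(\bar u)$ is not thin. This contradicts the following result.

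\begin{proposition} \label{P-L}
If $\bar u\in\mathcal A_K$ is singular at $(0,0)$, then $Z(\bar u)$ is thin.
\end{proposition}

The proposition also gives the last statement of Theorem \ref{T-MAIN}. The constant $K$ depends only on the quantities listed there. Suppose that for every $J$ some element of $\mathcal A_K$, singular at $(0,0)$, had $n_1,\dots,n_J$ in its set $Z$. By (4) and (5), a limit of these elements would be singular at $(0,0)$ and would have all the $n_j$ in $Z$, which is impossible.

It remains to prove Proposition \ref{P-L}. It is the combination of Lemmas \ref{L-GEO} and \ref{L-BU} below.

\subsection{Vanishing of the final profile}

\begin{lemma} \label{L-GEO}
If $\bar u\in\mathcal A_K$ and $Z=Z(\bar u)$ is not thin, then $U=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L-AN}, $Y(y)=y\times U(y)$ is analytic in the connected set $\R^3\setminus S_0$. If $n\in Z$, then $Y$ is parallel to $n$ on $n^\perp\setminus S_0$. Suppose that $Y\not\equiv0$, so that $Y$ vanishes on no open set.

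We claim that any sequence $n_j\in Z$ of distinct points has a subsequence lying, up to sign, on a nonconstant analytic curve contained in $Z$. We may assume that $n_j\to n_*$ and $n_j\ne\pm n_*$. Choose $y_*\in n_*^\perp\setminus S_0$ on none of the planes $n_j^\perp$. Choose $e\notin n_*^\perp$ such that $Y(y_*+se)\not\equiv0$ for small $s$. Write $Y(y_*+se)=s^l\widetilde Y(s)$ with $\widetilde Y(0)\ne0$, and put $n(s)=\widetilde Y(s)/|\widetilde Y(s)|$. The line $y_*+se$ meets $n_j^\perp$ at a parameter $s_j\ne0$, and $s_j\to0$. Thus $n(s_j)=\pm n_j$ and $n(0)=\pm n_*$. For $y$ near $y_*$, the function
\[
s\mapsto U\big(y-(y\cdot n(s))\,n(s)\big)\cdot n(s)
\]
is analytic on a fixed interval about $0$ and vanishes at the $s_j$. So it is zero. Hence $U\cdot n(s)$ vanishes on an open part of the connected set $n(s)^\perp\setminus S_0$, and $n(s)\in Z$. This proves the claim.

If the curve $n(s)$ lies on no great circle, let $\tilde n=n$. Otherwise $Z$ has infinitely many points off that circle, and the claim provides a second curve $\tilde n$. In either case $n$ and $\tilde n$ are nonconstant and lie on no common great circle. It follows that neither of the analytic functions
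\[
\det\big(n(s),\tilde n(\tilde s),n'(s)\big),\qquad\det\big(n(s),\tilde n(\tilde s),\tilde n'(\tilde s)\big)
\]
is identically zero. For instance, if the first were zero, the plane spanned by $n(s)$ and $n'(s)\neq0$ would contain the whole curve $\tilde n$. It would then be independent of $s$ and contain both curves.

Choose $(s,\tilde s)$ at which both determinants are nonzero. By the implicit function theorem, every $y$ near $n(s)\times\tilde n(\tilde s)$ lies on two different planes with normals in $Z$. If $y\notin S_0$, then $Y(y)$ is parallel to both normals, hence zero. This is a contradiction.

Therefore $U=h(y)\,y/|y|^3$ for a scalar $h$, and $\nabla\cdot U=0$ becomes $y\cdot\nabla h=0$. Almost every open ray from the origin misses $S_0$, and $h$ is constant on it. Since $U\in L^2(B_1)$, we get $h=0$.
\end{proof}

\subsection{Backward uniqueness}

We will push the region of regularity through a possible singular point, in steps much smaller than the diffusion length. At distance $d$ from the front the velocity is only $O(1/d)$, and the following inequality is made to absorb such a drift. The commutator method is that of \cite{ESS}. Weights resembling the first term of $\phi$ occur in the control of the heat equation (cf.\ \cite{DE}).

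\begin{lemma} \label{L-CAR}
There are absolute constants $N_0,c_0$ with the following property. Let $N\ge N_0$, $\la\ge32$, $0<\tau\le1/N$ and $\frac12+\la\tau\le b\le2$. Put
\[
d=b-|x|^2-\la t,\quad r=\frac{32N}\la,\quad\kappa(t)=\frac14\Big(\frac1{t+\tau}-\frac1{2\tau}\Big),\quad\phi=\kappa d-N\log\frac dr .
\]
Let $W$ be $C^1$ in $t\in[0,\tau]$ with values in $C^\infty(\R^3)$, supported in $\{d\ge r\}$, and zero at $t=0$ and $t=\tau$. Then
\begin{equation}
\iint e^{2\phi}\,\frac{|\nabla W|^2+\la^2|W|^2}{d^2}\le\frac{c_0}N\iint e^{2\phi}\,|(\pp_t+\Delta)W|^2. \label{CAR}
\end{equation}
\end{lemma}

\begin{proof}
We may take $W$ scalar. Let $\psi=e^\phi W$. Then $e^\phi(\pp_t+\Delta)W=\mathcal S\psi+\mathcal T\psi$, where
\[
\mathcal S=\Delta+q,\qquad q=|\nabla\phi|^2-\phi_t,\qquad\mathcal T=\pp_t-2\nabla\phi\cdot\nabla-\Delta\phi .
\]
Integration by parts gives $2(\mathcal S\psi,\mathcal T\psi)=\iint\big(4\nabla^2\phi(\nabla\psi,\nabla\psi)+B\psi^2\big)$, with
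\[
B=4\nabla^2\phi(\nabla\phi,\nabla\phi)+\phi_{tt}-2\pp_t|\nabla\phi|^2-\Delta^2\phi .
\]
Set $g=\kappa-N/d$, $h=N/d^2$ and $\Lambda=\la+16\kappa|x|^2$. Then
\begin{gather*}
\nabla\phi=-2gx,\qquad\nabla^2\phi=4h\,x\otimes x-2gI\ge-2\kappa I,\qquad q=g(\la+4g|x|^2)+|\kappa'|d,\\
B=h(\la+8g|x|^2)^2+2|\kappa'|(\la+8g|x|^2)+\kappa''d-32g^3|x|^2-\Delta^2\phi .
\end{gather*}
On the support of $W$ we have $|x|^2\le2$ and $N/d\le\la/32$. Hence $\la+8g|x|^2\ge\Lambda/2$, and $|\Delta^2\phi|\le cN/d^4\le h\Lambda^2/8$ if $N_0$ is large. Therefore
\[
q\le\kappa\Lambda+|\kappa'|d,\qquad B\ge\tfrac18h\Lambda^2+|\kappa'|\Lambda+\kappa''d-2\kappa^2\Lambda .
\]
Since $\int|\nabla\psi|^2=\int(q\psi^2-\psi\mathcal S\psi)$ and $\Lambda\ge32$,
\[
8\iint\kappa|\nabla\psi|^2\le\tfrac12\|\mathcal S\psi\|^2+\iint\big(9\kappa^2\Lambda+8\kappa|\kappa'|d\big)\psi^2 .
\]
From $0\le\kappa\le1/(8(t+\tau))$ we get $16\kappa^2\le|\kappa'|$, $8\kappa|\kappa'|\le\kappa''$ and $\kappa\le\tau|\kappa'|$. Combining these estimates,
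\[
\mathcal I:=\|\mathcal S\psi\|^2+\iint\Theta\psi^2\le8\,\|\mathcal S\psi+\mathcal T\psi\|^2,\qquad\text{where }\ \Theta=\frac{N\Lambda^2}{d^2}+|\kappa'|\Lambda .
\]
It remains to bound the left side of (\ref{CAR}) by $c\,\mathcal I/N$. We have
\[
\frac{\kappa\Lambda+\la^2}{d^2}+\frac{|\kappa'|}d+\frac N{d^4}\le\frac cN\,\Theta .
\]
For the term $\kappa\Lambda/d^2$, use $\kappa\le\Lambda$ when $|x|\ge1/4$, and use $d\ge1/4$, $\kappa\le|\kappa'|/N$ otherwise. For the other terms, use $N/d\le\la\le\Lambda$. We also have $|\nabla\phi|^2\le\kappa\Lambda+\la^2$, and
\[
\iint\frac{|\nabla\psi|^2}{d^2}=\iint\Big(\frac{q\psi^2-\psi\mathcal S\psi}{d^2}+\frac12\psi^2\Delta d^{-2}\Big)
\le\frac1N\|\mathcal S\psi\|^2+\iint\Big(\frac q{d^2}+\frac{cN}{d^4}\Big)\psi^2\le\frac cN\,\mathcal I .
\]
Since $e^\phi\nabla W=\nabla\psi-\psi\nabla\phi$, (\ref{CAR}) follows.
\end{proof}

\begin{lemma} \label{L-BU}
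If $u\in\mathcal A_K$ and $u(\cdot,0)=0$, then $S_0$ is empty.
\end{lemma}

\begin{proof}
Suppose not. As $S_0$ is closed and is not all of $\R^3$, we can translate and rescale so that $S_0$ misses $B_1$ and meets $\pp B_1$. Replace $t$ by $-t$. At regular points,
\begin{equation}
(\pp_t+\Delta)\om=u\cdot\nabla\om-\om\cdot\nabla u,\qquad\om|_{t=0}=0. \label{VOR}
\end{equation}
We will fix $N\ge\max(N_0,35)$, then $\ee=\ee(K,100N)$ from Lemma \ref{L-UC}, and then $\eta\in(0,1/4)$. All three depend only on $K$. Constants $C$ depend only on $K$ and $N$. Put $\la=\eta/\tau$ and $r=32N\tau/\eta$. Finally, take $\tau$ so small that
\[
\tau\le1/N,\qquad\la\ge32,\qquad 400Nr\le\eta,\qquad 12r^2\le\tau,\qquad r^3\le\tau^2,
\]
and that $\mathcal R=\{|x|^2\le1-\eta/4,\ 0\le t\le\tau\}$ consists of regular points at which $|\om|+|\nabla\om|\le1/8$.

With $d=b-|x|^2-\la t$, consider the statement
\begin{equation}
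\text{all points with $0\le t\le\tau$, $d\ge r$ are regular, and } d^2|\om|+d^3|\nabla\om|\le1 \text{ there}. \tag{$\mathrm P_b$}
\end{equation}
It holds for $b=1-\eta/4$. We show that $(\mathrm P_b)$ implies $(\mathrm P_{b+r})$ whenever $1-\eta/4\le b\le1+r$. Then $(\mathrm P_b)$ holds for some $b\ge1+r$, so that $S_0$ misses $\pp B_1$, a contradiction.

\emph{Step 1: the drift.} Assume $(\mathrm P_b)$. If $d=d(x,t)\ge2r$, then $d(\cdot,t)\ge d/2$ on $B_{d/6}(x)$. Interior estimates for $-\Delta u=\nabla\times\om$ on this ball, and the bound $A_{d/6}\le K$, give
\begin{equation}
d\,|u|+d^2|\nabla u|\le K_1\qquad\text{where } d\ge2r, \label{DRIFT}
\end{equation}
with $K_1$ depending only on $K$.

\emph{Step 2: decay behind the front.} Let $t_0\le2\tau/3$ and $d_0=d(x_0,t_0)\ge100r$, and put $\xi=d_0/r$. We claim that
\begin{equation}
\big(r^2|\om|+r^3|\nabla\om|\big)(x_0,t_0)\le\ee\,(1+\xi)^{-3}. \label{DEC}
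\end{equation}
Let
\[
\varrho^2=d_0^2+|x-x_0|^2+\la^2(t-t_0)^2,\qquad\zeta=d_0^2/\varrho^2,\qquad W=\zeta\,\chi_1(d/r)\,\chi_2(t)\,\om .
\]
Here $\chi_1$ rises from $0$ to $1$ on $[2,3]$, and $\chi_2$ falls from $1$ to $0$ on $[\tau-\tau^2,\tau]$, with $|\chi_2'|\le2\tau^{-2}$. Since $1/\la\le d\le4\varrho$ on the support, we have $|\nabla\zeta|\le c\,\zeta/d$ and $|\zeta_t|+|\Delta\zeta|\le c\la\zeta/d$. Therefore (\ref{VOR}), (\ref{DRIFT}) and $(\mathrm P_b)$ give
\[
|(\pp_t+\Delta)W|\le\frac{K_2}d\big(|\nabla W|+\la|W|\big)+\frac{C\zeta}{r^4}\,1_{\{2r\le d\le3r\}}+\frac1{\tau^2}\,1_{\{t\ge\tau-\tau^2,\ d\ge2r\}},
\]
where $K_2$ depends only on $K$. We used that the last set lies in $\mathcal R$. Fix $N\ge12c_0K_2^2$, so that the first term is absorbed in (\ref{CAR}).

On the last set $\phi\le1/2$, so the third term contributes at most $c\tau^{-2}\le cr^{-3}$. For each $t$, the set $\{2r\le d\le3r\}$ is a spherical shell of thickness at most $r$, on which $\phi\le3r/(8\tau)$. Over the union of these shells,
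\[
\iint\zeta^2\le c\int_\R\frac{r\,d_0^4\,dt}{d_0^2+\la^2(t-t_0)^2}\le c\,r^2d_0^3 .
\]
Thus Lemma \ref{L-CAR} yields
\[
\iint e^{2\phi}\la^2d^{-2}|W|^2\le C\,e^{3r/(4\tau)}\,r^{-6}d_0^3 .
\]
On $Q=B_{r/N}(x_0)\times(t_0,t_0+r^2/N^2)$ we have $|d-d_0|\le r$ and $t\le3\tau/4$. So $|W|\ge|\om|/2$ and $\kappa\ge1/(56\tau)$ there, and
\[
\kappa d-\frac{3r}{8\tau}\ge\frac{d_0}{100\tau}\ge\frac\xi\eta .
\]
It follows that $r^{-1}\iint_Q|\om|^2\le C\xi^{2N+5}e^{-2\xi/\eta}$. By (\ref{DRIFT}), the linear system (\ref{VOR}) has bounded coefficients on $Q$ after rescaling by $r$. Interior parabolic estimates now bound the left side of (\ref{DEC}) by $C\xi^{N+3}e^{-\xi/\eta}$. We fix $\eta$ so small that (\ref{DEC}) follows for all $\xi\ge100$.

\emph{Step 3: advancing the front.} To prove $(\mathrm P_{b+r})$, take $(x_0,t_0)$ with $0\le t_0\le\tau$ and $d_0=d(x_0,t_0)\ge0$. We must show that this point is regular and that
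\begin{equation}
(d_0+r)^2|\om|+(d_0+r)^3|\nabla\om|\le1 \label{GOAL}
\end{equation}
there. If $t_0\ge\tau/2$, the point lies in $\mathcal R$, and this is clear. If $t_0\le\tau/2$ and $d_0\ge100r$, it follows from (\ref{DEC}).

In the remaining case $|x_0|\ge1/2$. Put $x_1=x_0-100Nr\,x_0/|x_0|$. On the cylinder $B_r(x_1)\times(t_0,t_0+r^2)$ we have $t\le2\tau/3$ and
\[
d\ge\tfrac12(100N-1)\,r-32Nr\ge100r .
\]
So $r^2|\om|\le\ee$ there, by (\ref{DEC}). Apply Lemma \ref{L-UC}, centered at $(x_0,t_0)$ and at scale $r$. It shows that $(x_0,t_0)$ is regular, with $r^2|\om|+r^3|\nabla\om|\le10^{-7}$. Since $d_0+r\le101r$, (\ref{GOAL}) holds.
\end{proof}

This proves Proposition \ref{P-L}, and with it Theorem \ref{T-MAIN}. \qed

\end{document}
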